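\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Normalizers of subgroups of arbitrary complexity]{Normalizers of spherical subgroups and of subgroups of arbitrary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

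\subjclass[2020]{20G07, 14M27, 14M17}
\keywords{Algebraic group, spherical subgroup, complexity, normalizer}

\begin{abstract}
We give explicit generators of the normalizer of every spherical subgroup of a connected reductive complex algebraic group~$G$. For an arbitrary closed subgroup $H\subset G$ of complexity~$c$ we construct a parabolic subgroup $P\supset H$ such that $N_P(H)$ and explicit analogues of simple reflections generate a subgroup of index at most $6^c$ in $N_G(H)$. This bound is attained for every~$c$. Both results extend Avdeev's theorem on solvable spherical subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive complex algebraic group and let $H\subset G$ be a closed subgroup. The \textit{complexity} $c(G/H)$ is the minimal codimension of an orbit of a Borel subgroup in $G/H$ or, equivalently, of an $H$-orbit in the flag variety of~$G$. Subgroups of complexity zero are called \textit{spherical}. The complexity depends only on the identity component of~$H$, and the subgroups with a given identity component $H_0$ are the preimages of the finite subgroups of $N_G(H_0)/H_0$. So, in order to pass from connected subgroups of a given complexity to arbitrary ones, one has to know their normalizers.

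For connected solvable spherical subgroups, the normalizers were computed by Avdeev \cite[Theorem~3]{Av13} on the basis of the structure theory of~\cite{Av11}. He proved that $N_G(H)$ is generated by $H$, an explicit subgroup of a maximal torus, and representatives of certain pairwise commuting simple reflections.

For a general spherical subgroup, the group $N_G(H)/H$ is diagonalizable \cite{BrP}, and Losev \cite[Theorem~2]{Lo} expressed it through the weight lattice, the spherical roots, and the colors of $G/H$. To apply his theorem to a given $H$ one must first find these invariants, which is a problem in its own right; see \cite{Av24,Av26}. Descriptions of $N_G(H)$ as a subgroup of $G$ are available for reductive~$H$ (see~\cite{BP}), and the identity component $N_G(H)^0$ is described in general in \cite[Proposition~3.23]{Av24}. In positive complexity, Knop~\cite{Kn} described the subgroup of so-called central automorphisms in $N_G(H)/H$. We know of no analogue of Avdeev's theorem in that setting.

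In this paper we remove both of Avdeev's hypotheses. Theorem~\ref{thm_sph} computes the normalizer of \textit{every} spherical subgroup. The answer is read off from a minimal parabolic subgroup $P\supset H$, a Levi subgroup $K\subset H$, and the $K$-module $\mf p_u/\mf h_u$ by means of two short tables. Theorem~\ref{thm_gen} concerns an \textit{arbitrary} closed subgroup $H$ of complexity~$c$. It gives a parabolic subgroup $P\supset H$, close to a minimal one, such that
\[
N_G(H)/N_P(H)\simeq(\ZZ/2\ZZ)^r\times\Omega,\qquad |\Omega|\le 6^c,
\]
where the first factor is generated by explicit reflections. The bound is optimal for every~$c$.

\begin{remark}
For $c>0$ we do not compute the groups $N_P(H)$ and $\Omega$ themselves. Every finite group occurs as $\Omega$, even for connected solvable $H$ (Example~\ref{ex_graph}).
\end{remark}

The proofs use neither active roots nor the combinatorial invariants of $G/H$. We owe the form of the answer to~\cite{Av13}. Detecting a reflection by a pair of divisors that it interchanges is an idea familiar from the theory of colors; compare the distinguished roots of~\cite{Lo}.

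After fixing notation in \S\,\ref{s_not} and recalling regular embeddings in \S\,\ref{s_prel}, we state the main results and illustrate them in \S\,\ref{s_res}. Auxiliary results on reductive subgroups are proved in \S\,\ref{s_further}, and the main results in \S\,\ref{s_proof}.

\section{Some notation and conventions}\label{s_not}

We work over $\CC$ with linear algebraic groups and their closed subgroups. A group and its Lie algebra are denoted by the same letter, Latin and Gothic respectively. Subgroups are not assumed connected unless this is stated. Simple roots are numbered as in Bourbaki's tables. For a group $F$:

$F^0$, $F_u$, $Z(F)$ are its identity component, unipotent radical, and center;

$N_F(E)$, $Z_F(E)$ are the normalizer and the centralizer of $E$ in~$F$;

$F_x$ is the stabilizer of a point~$x$;

$c_F(X)$ is the minimal codimension of an $F$-orbit in an irreducible $F$-variety~$X$;

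$\mc B_F$ is the flag variety of $F$, when $F$ is connected and reductive.

\medskip

A \textit{simple factor} of a connected reductive group is a connected simple normal subgroup. For a one-parameter subgroup $\lambda\colon\CC^\times\to G$, we write $P(\lambda)$ for the parabolic subgroup whose Lie algebra is the sum of the nonnegative weight spaces of~$\lambda$. The coroot and the reflection of a root $\delta$ are denoted by $\delta^\vee$ and~$s_\delta$.

By Rosenlicht's theorem, $c_F(X)$ is the transcendence degree of $\CC(X)^F$, so it does not increase under dominant equivariant rational maps. For an equivariant locally trivial fibration $X\to Y$ with irreducible fibers $X_y$ and a general point $y\in Y$ one has
\begin{equation}\label{eq_fib}
c_F(X)=c_F(Y)+c_{F_y}(X_y).
\end{equation}

\section{Preliminaries on regular embeddings}\label{s_prel}

A subgroup $H$ is \textit{regularly embedded} in a parabolic subgroup $P$ if $H\subset P$ and $H_u\subset P_u$. By the Borel--Tits theorem \cite[\S\,30.3]{Hum}, one can attach to $H_u$ a parabolic subgroup $Q$ with $H_u\subset Q_u$ and $N_G(H_u)\subset Q$. In particular, $H$ is regularly embedded in a parabolic subgroup containing $N_G(H)$.

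Let $H$ be regularly embedded in~$P$. We choose Levi subgroups $K\subset H$ and $L\subset P$ with $K\subset L$ and consider the $K$-module $V=\mf p_u/\mf h_u$. The open $P$-orbit in $\mc B_G$ is $\mc B_L\times P_u$, and $P_u/H_u\simeq V$ as $K$-varieties. This yields the known formula
\begin{equation}\label{eq_compl}
c(G/H)=c_K(\mc B_L\times V)
\end{equation}
(see \cite[Theorem~1.2]{Pa} or \cite[Theorem~9.4]{Tim}). If $P$ is minimal among the parabolic subgroups containing $H$, then the embedding is automatically regular, $K$ lies in no proper parabolic subgroup of $L$, and $Z_L(K)^0=Z(L)^0$.

We fix a maximal torus $T\subset L$ and a Borel subgroup $B$ with $T\subset B\subset P$. Let $\Pi_L\subset\Pi$ be the sets of simple roots of $L$ and~$G$. For $\delta\in\Pi\setminus\Pi_L$, let $P_\delta\supset P$ be the parabolic subgroup whose Levi subgroup $M_\delta\supset L$ has simple roots $\Pi_L\cup\{\delta\}$. Let $G_\delta$ be the simple factor of $M_\delta$ having $\delta$ as a root, and put $L_\delta=L\cap G_\delta$.

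We need three standard facts.

(S1) If $H$ is spherical, then $N_G(H)/H$ is commutative and $N_G(H)=N_G(H^0)$ \cite[Corollary~5.2]{BrP}.

(S2) If a Borel subgroup has an open orbit in a $G$-variety, then it has finitely many orbits there. If the variety is affine, then its algebra of functions is a multiplicity-free $G$-module \cite[\S\,25]{Tim}.

(S3) If $H$ is spherical and $x$ lies in the open $H$-orbit in $\mc B_G$, then $H_x^0$ is isomorphic to a Borel subgroup of a connected reductive group. This follows from the local structure theorem; see \cite{BLV} or \cite[Theorem~4.7]{Tim}.

\begin{lemma}\label{lem_basic}
If $H$ is spherical, then the $K$-module $V$ is multiplicity free, $Z_{P_u}(K)\subset H_u$, and $N_P(H)=N_L(H)H_u$.
\end{lemma}

\begin{proof}
By \eqref{eq_compl}, the affine $L$-variety $L\times_KV$ is spherical and $V^K=0$. The first property and (S2) show that $V$ is multiplicity free. The second gives $Z_{P_u}(K)\subset H_u$. Modulo $H_u$, an element of $N_P(H)$ normalizes~$K$. Write it as $lq$ with $l\in L$, $q\in P_u$. Then $l$ normalizes $K$ and $q$ centralizes $K$, so $q\in H_u$.
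\end{proof}

\section{Formulation of the main results}\label{s_res}

We keep the notation of \S\,\ref{s_prel}. Table~\ref{t1} lists the maximal Levi subgroups of simple groups that are spherical and differ from their normalizers. It is obtained from Kr\"amer's list~\cite{Kr} by keeping the cases where the omitted simple root $\delta$ is fixed by the opposition involution. In each case the Levi subgroup has index $2$ in its normalizer.

\begin{table}[h]
\caption{}\label{t1}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Type & $\mathsf A_{2n-1}$ & $\mathsf B_n$ & $\mathsf C_n$ & $\mathsf D_n$ & $\mathsf D_{2n}$ & $\mathsf E_7$\\
 & $n\ge1$ & $n\ge2$ & $n\ge3$ & $n\ge4$ & $n\ge2$ & \\
\hline
$\delta$ & $\alpha_n$ & $\alpha_1,\alpha_n$ & $\alpha_1,\alpha_n$ & $\alpha_1$ & $\alpha_{2n-1},\alpha_{2n}$ & $\alpha_7$\\
\hline
\end{tabular}
\end{table}

\begin{definition}
A root $\delta\in\Pi\setminus\Pi_L$ is \textit{reflective} if the following conditions hold:

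(1) the pair $(G_\delta,\delta)$ occurs in Table~\ref{t1};

(2) $H_u\subset(P_\delta)_u$;

(3) $L_\delta$ is contained in $K$ and acts trivially on $(\mf p_\delta)_u/\mf h_u$.

\noindent The set of reflective roots is denoted by $\mathrm R$.
\end{definition}

\begin{definition}
Let $H$ be connected, let $L_1$ be a simple factor of $L$, and put $K_1=(K\cap L_1)^0$. The factor $L_1$ is \textit{reflective} if the pair $(\mf l_1,\mf k_1)$ is isomorphic to one in Table~\ref{t2} and $K_1$ acts trivially on~$V$.
\end{definition}

\begin{table}[h]
\caption{}\label{t2}
\begin{tabular}{|c|c|c|c|c|}
\hline
No. & $\mf l_1$ & $\mf k_1$ & Conditions & $r(L_1)$\\
\hline
1 & $\mf{sl}_{2n}$ & $\mf{so}_{2n}$ & $n\ge2$ & 1\\
\hline
2 & $\mf{sp}_{4n}$ & $\mf{sp}_{2n}\oplus\mf{sp}_{2n}$ & $n\ge1$ & 1\\
\hline
3 & $\mf{so}_{2p}$ & $\mf{so}_p\oplus\mf{so}_p$ & $p\ge4$ & 1 ($p$ odd), 2 ($p$ even)\\
\hline
4 & $\mf{so}_{p+q}$ & $\mf{so}_p\oplus\mf{so}_q$ & $3\le p<q$, $pq$ even & 1\\
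\hline
5 & $\mf{so}_{2n+1}$ & $\mf{so}_{2n}$ & $n\ge3$ & 1\\
\hline
6 & $\mathsf E_7$ & $\mf{sl}_8$ & & 1\\
\hline
7 & $\mathsf G_2$ & $\mf{sl}_3$ & & 1\\
\hline
\end{tabular}
\end{table}

The last column of Table~\ref{t2} means that $N_{L_1}(K_1)/K_1Z(L_1)\simeq(\ZZ/2\ZZ)^{r(L_1)}$.

\begin{proposition}\label{prop_lift}
\textup{(a)} If $\delta\in\mathrm R$ and $\sigma\in N_{G_\delta}(L_\delta)$, then $\sigma z\in N_G(H)$ for some $z\in Z(M_\delta)$.

\textup{(b)} If $L_1$ is a reflective factor and $\sigma\in N_{L_1}(K_1)$, then $\sigma z\in N_G(H)$ for some $z\in Z(L)$.

\noindent It suffices to choose $z$ so that $\sigma z$ centralizes the derived group of $Z_G(L_\delta)^0$ \textup(respectively, of $Z_G(K_1)^0$\textup), and this is always possible.
\end{proposition}

For each $\delta\in\mathrm R$ we fix an element $\rho_\delta=\sigma z$ as in (a), with $\sigma\notin L_\delta$. For each reflective factor $L_1$ we fix $r(L_1)$ elements $\sigma z$ as in~(b), with $\sigma$ running over representatives of a basis of $N_{L_1}(K_1)/K_1Z(L_1)$. The set of the elements fixed for all reflective factors is denoted by~$\mathrm F$.

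Suppose that $H$ is spherical, and let $A$ be the largest subgroup of $Z(L)$ normalizing~$H$. This group is easy to write down. Let $V_1,\ldots,V_m$ be the simple summands of $V$, and let $\Psi_j$ be the set of those weights of $Z(L)$ in $\mf p_u$ whose weight space has nonzero projection to~$V_j$. By Lemma~\ref{lem_basic} and Schur's lemma, $z\in Z(L)$ preserves $\mf h_u$ if and only if it acts by a scalar on each subspace $V_j^*\subset\mf p_u^*$. Therefore
\[
A=\{z\in Z(L)\mid \lambda(z)=\mu(z)\text{ for all } j \text{ and all }\lambda,\mu\in\Psi_j\}.
\]

By (S1), it is enough to find the normalizers of connected spherical subgroups.

\begin{theorem}\label{thm_sph}
Let $H\subset G$ be a connected spherical subgroup and let $P$ be any parabolic subgroup minimal among those containing~$H$. Then $N_G(H)$ is generated by $H$, $A$, the elements $\rho_\delta$ with $\delta\in\mathrm R$, and the set~$\mathrm F$. Moreover,
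\[
N_G(H)/HA\simeq(\ZZ/2\ZZ)^{|\mathrm R|+|\mathrm F|}.
\]
\end{theorem}

Now let $H$ be arbitrary. Take a parabolic subgroup $Q$ with $N_G(H)\subset Q$ and $H_u\subset Q_u$, for instance the one attached to $H_u$ by the Borel--Tits theorem. Choose a Levi subgroup $M\subset Q$ containing $K$ and put
\[
Z=Z_M(K)^0,\qquad L=Z_M(Z(Z)^0).
\]
Then $L$ is a Levi subgroup of $M$ containing $K$ and $Z$, and $Z(L)^0=Z(Z)^0$. A parabolic subgroup $P\subset Q$ with Levi subgroup $L$ is said to be \textit{adapted} to~$H$. Clearly, $H$ is regularly embedded in~$P$. We put
\[
d=\dim\mc B_Z,\qquad u=\dim N_{P_u}(H)-\dim H_u.
\]
The number $d$ measures how far $P$ is from being minimal: $d=0$ if and only if no smaller parabolic subgroup contains~$H$.

\begin{theorem}\label{thm_gen}
Let $H\subset G$ be a closed subgroup of complexity $c$ and let $P$ be adapted to~$H$. Then $N_P(H)$ is normal in $N_G(H)$ and
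\[
N_G(H)/N_P(H)\simeq(\ZZ/2\ZZ)^{|\mathrm R|}\times\Omega,
\]
where the images of the elements $\rho_\delta$, $\delta\in\mathrm R$, form a basis of the first factor and $\Omega$ is a finite group satisfying
\begin{equation}\label{eq_main}
u+d+\log_6|\Omega|\le c.
\end{equation}
In particular, $N_P(H)$ and the elements $\rho_\delta$ generate a subgroup of index at most $6^c$ in $N_G(H)$.
\end{theorem}

If $H$ is connected and solvable, then $K$ is a torus, $L=Z=Z_M(K)$, and $N_P(H)$ consists of the elements of $N_G(H)$ that act trivially on $H/H_u$. This gives a statement in which no choices appear.

\begin{corollary}
Let $H$ be a connected solvable subgroup of complexity~$c$. Then the group of automorphisms of the torus $H/H_u$ induced by $N_G(H)$ is the direct product of an elementary abelian $2$-group generated by reflections and a group of order at most~$6^c$.
\end{corollary}

\begin{example}
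Let $H$ be connected, solvable, and spherical. Then $P=B$, $L=T$, and $\mathrm F=\varnothing$. Condition (1) always holds. In the terminology of \cite{Av13}, condition (2) says that $\delta$ is a regular active root. Condition (3) says that $\delta^\vee(\CC^\times)\subset H$ and that $\delta$ is orthogonal to the other active roots. Thus $\mathrm R$ is the set $\mathrm P_S$ of \cite{Av13}, and Theorem~\ref{thm_sph} becomes \cite[Theorem~3]{Av13}.
\end{example}

\begin{example}
Let $G=\SO_{2n+1}$, $n\ge4$. The stabilizer of an isotropic line is $(\CC^\times\times\SO_{2n-1})\ltimes\CC^{2n-1}$. It contains the spherical subgroups $H=(\CC^\times\times K_1)\ltimes\CC^{2n-2}$ with $K_1=\GL_{n-1}$ and with $K_1=\SO_{2n-2}$. In the first case $\mathrm R=\{\alpha_n\}$ and $\mathrm F=\varnothing$. In the second case $\mathrm R=\varnothing$ and the factor $\SO_{2n-1}$ is reflective. In both cases $A\subset H$, so $N_G(H)/H\simeq\ZZ/2\ZZ$.
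\end{example}

\begin{example}\label{ex_sharp}
Each of the following subgroups has complexity~$1$.

(a) $H\subset\SL_3$ consists of the upper unitriangular matrices $(x_{ij})$ with $x_{12}=x_{23}$. Here $P=B$ and $u=1$.

(b) $H\subset\SL_2$ is trivial. Here $P=G$ and $d=1$.

(c) $H=T\subset\SL_3$. Here $P=B$, $\mathrm R=\varnothing$, and $\Omega$ is the symmetric group $S_3$.

\noindent Direct products of these pairs give equality in \eqref{eq_main} for any prescribed nonnegative integers $u$, $d$, $\log_6|\Omega|$. In particular, the bound $6^c$ is attained for every~$c$.
\end{example}

\begin{example}\label{ex_graph}
Take a bipartite graph without isolated vertices whose parts $\{1,\ldots,a\}$ and $\{a+1,\ldots,a+b\}$ have at least three elements each. Let $G=\GL_{a+b}$ and $H=T\ltimes H_u$, where $\mf h_u$ is spanned by the matrix units $e_{ij}$ corresponding to the edges $i<j$. Then $N_P(H)=H$, and $N_G(H)/H$ is the group of automorphisms of the graph that preserve both parts. If $\varepsilon_i-\varepsilon_j$ were reflective, then $i$ would be adjacent to every vertex except $i$ and $j$, which is impossible. Hence $\Omega=N_G(H)/H$. Every finite group is the automorphism group of a connected graph \cite{Fr}. Subdividing all edges of that graph, we see that every finite group occurs as~$\Omega$.
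\end{example}

\section{Further results on reductive subgroups}\label{s_further}

The notation of this section is local to each statement.

\begin{proposition}\label{prop_weyl}
Let $G$ be simple and let $L\subset G$ be a Levi subgroup not occurring in Table~\textup{\ref{t1}}. Then the group $W=N_G(L)/L$ has order at most $6^{c(G/L)}$.
\end{proposition}

\begin{proof}
Put $C=Z(L)^0$ and $k=\dim C$. If $k\le1$, then $|W|\le2$, and by hypothesis either $W$ is trivial or $c(G/L)\ge1$. Let $k\ge2$. Choose a parabolic subgroup $P$ with Levi subgroup $L$ and decompose $\mf p_u=\bigoplus\mf g(\lambda)$ into $C$-weight spaces. Call a weight \textit{simple} if it is the restriction of one of the $k$ roots in $\Pi\setminus\Pi_L$. Let $n$ be the number of weights counted up to proportionality. We claim that
\begin{equation}\label{eq_nk}
c(G/L)\ge n-k.
\end{equation}

Let $\lambda$ be a weight that is not a multiple of a simple one. Then $\lambda=\mu+\nu$ for a simple weight $\mu$ and a weight $\nu\ne\mu$, and $[\mf g(\mu),\mf g(\nu)]=\mf g(\lambda)$ by \cite[Lemma~2.1]{Ko}. Choose an eigenvector $f_\lambda\in\mf g(\lambda)^*$ of the Borel subgroup $B\cap L$. The function
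\[
x\mapsto f_\lambda([x_\mu,x_\nu])/f_\lambda(x_\lambda)
\]
is a nonzero $(B\cap L)$-invariant rational function on $\mf p_u$. Order these functions by the height of~$\lambda$. Each of them depends on a variable $x_\lambda$ absent from the preceding ones, so they are algebraically independent. There are at least $n-k$ of them, and $c(G/L)=c_{B\cap L}(\mf p_u)$ by \eqref{eq_compl}. This proves \eqref{eq_nk}.

For any two roots in $\Pi\setminus\Pi_L$, possibly equal, the sum of the simple roots along the path joining them in the Dynkin diagram is a root. The resulting weights of $C$ have different supports, so $n\ge k(k+1)/2$. The group $W$ acts freely on the set of parabolic subgroups with Levi subgroup~$L$. These correspond to the chambers of an arrangement of $n$ hyperplanes through the origin of $\mathbb R^k$. If $k=2$, then $n\ge3$ and $|W|\le2n\le6^{n-2}$. If $k\ge3$, then $n\ge2k$ and $|W|\le2^n\le4^{n-k}$.
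\end{proof}

\begin{proposition}\label{prop_centr}
Let $K$ be a reductive subgroup of a connected reductive group $L$ and let $Z=Z_L(K)^0$. Then $c(L/K)\ge\dim\mc B_Z$.
\end{proposition}

\begin{proof}
The group $Z$ acts on the affine variety $L/K$ from the right. The orbit $ZK/K\simeq Z/(Z\cap K)$ is closed, and $Z\cap K$ is central in~$Z$. Hence the algebra of functions on this orbit, and therefore also $\CC[L/K]$, contains a simple $Z$-module $E$ with regular highest weight. Since the actions of $L$ and $Z$ commute, we may assume that $E$ consists of eigenvectors of a Borel subgroup of $L$, all of the same weight. We obtain a $Z$-equivariant rational map $L/K\dashrightarrow\PP(E^*)$ that is invariant under this Borel subgroup. The closure of its image contains the closed $Z$-orbit, which is $\mc B_Z$.
\end{proof}

Let $B^-$ be the Borel subgroup opposite to $B$ with respect to $T$ and identify $\mc B_G$ with $G/B^-$. For $x=gB^-$, let $\chi_x\colon G_x\to T$ be the homomorphism sending $b$ to the image of $g^{-1}bg$ in $B^-/B^-_u=T$. It depends only on $x$, and $\chi_{hx}(hbh^{-1})=\chi_x(b)$ for all $h\in G$. For a simple root $\delta$, let $\pi\colon\mc B_G\to\mc F$ be the $\PP^1$-fibration whose fiber through $eB^-$ contains $s_\delta B^-$. If $x\ne x'$ lie in one fiber, then
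\begin{equation}\label{eq_chi}
\chi_{x'}=s_\delta\circ\chi_x\quad\text{on } G_x\cap G_{x'},
\end{equation}
and $G_x\cap G_{x'}$ acts on the rest of the fiber, which is $\CC^\times$, through the character $\delta\circ\chi_x$.

Suppose now that $(G,\delta)$ occurs in Table~\ref{t1}. Let $L$ be the corresponding Levi subgroup, $P^+\supset B$ and $P^-\supset B^-$ the two parabolic subgroups with Levi subgroup $L$, and $D^\pm\subset\mc B_G$ the complement of the open $P^\pm$-orbit. The set $D^+$ is the preimage of the Schubert divisor of $G/P^-$, so it is a prime divisor of degree one on the fibers of~$\pi$. The elements of $N_G(L)\setminus L$ interchange $P^+$ with $P^-$ and hence $D^+$ with $D^-$. We have $D^+\ne D^-$ because $P^+$ and $P^-$ generate~$G$. Let $\mc F^\circ$ be the open $L$-orbit in~$\mc F$. It follows that, for $y\in\mc F^\circ$, the fiber $\pi^{-1}(y)$ meets $D^+$ and $D^-$ in two distinct points $x^+(y)$ and $x^-(y)$. Both are fixed by~$L_y$.

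\begin{proposition}\label{prop_nu}
\textup{(a)} For every $y\in\mc F^\circ$ there is exactly one one-parameter subgroup $\nu_y$ of $L_y$ with $\chi_{x^+(y)}\circ\nu_y=\delta^\vee$.

\textup{(b)} A closed subgroup of $G$ containing $\nu_y$ for all $y$ in a dense subset of $\mc F^\circ$ contains~$L$.
\end{proposition}

\begin{proof}
(a) Put $\chi=\chi_{x^+(y)}$. We have $L_y=T_y\ltimes U_y$, where $U_y=L_y\cap\operatorname{Ker}\chi$ is the unipotent radical and $T_y$ is identified by $\chi$ with a subgroup of~$T$. As $\mc F^\circ$ is $N_G(L)$-stable, some $\sigma\in N_G(L)\setminus L$ fixes $y$. Multiplying it by an element of $U_y$, we may assume that it normalizes~$T_y$. It interchanges $x^+(y)$ and $x^-(y)$, so by \eqref{eq_chi} it acts on $T_y$ as~$s_\delta$. Since $L$ is spherical, $L_y$ has an open orbit in $\pi^{-1}(y)$, so $\delta$ is nontrivial on $T_y^0$. Being $s_\delta$-stable, $T_y$ therefore contains $\delta^\vee(\CC^\times)$. This gives a one-parameter subgroup $\nu$ of $T_y$ with $\chi\circ\nu=\delta^\vee$.

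Put $T_*=T_y\cap\operatorname{Ker}\delta$. The stabilizer in $L$ of a general point of $\pi^{-1}(y)$ is $T_*\ltimes U_y$. By (S3), the weight spaces of $T_*^0$ in $\mf u_y$ are lines. Both $\nu$ and $\sigma$ centralize $T_*$ and so preserve these lines. As $\sigma$ inverts $\nu$, the weight of $\nu$ on each line is zero. Hence $\nu$ is central in~$L_y$. Every one-parameter subgroup of $L_y$ is conjugate to one in $T_y$, and uniqueness follows.

(b) By (a), $\nu_{ly}=l\nu_yl^{-1}$ for $l\in L$. So the subgroup in question contains all the $\nu_y$. They generate a connected normal subgroup $F\subset L$, which is normalized by $N_G(L)$ because $\sigma$ inverts~$\nu_y$.

The divisors $D^\pm$ are translates of each other, so $D^+-D^-$ is the divisor of a rational function. This function is $L$-semiinvariant, hence $[L,L]$-invariant. It is nonconstant on $\pi^{-1}(y)$, where $\nu_y$ has an open orbit. Thus $F\not\subset[L,L]$. Since $\dim Z(L)=1$, it remains to prove $[L,L]\subset F$, and we may assume that $G$ is not of type~$\mathsf A_1$. If $F$ were central in $L$, then $\nu_y$ would not depend on $y$ and would act trivially on $\mc F$. This is impossible, as $G$ is simple and $\mc F$ is not a point. So $F$ contains a simple factor of~$L$. In Table~\ref{t1}, either $L$ has only one simple factor, or $G$ is of type $\mathsf A_{2n-1}$ and the two simple factors are interchanged by $N_G(L)$. Hence $[L,L]\subset F$.
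\end{proof}

The last two propositions of this section are needed only for Theorem~\ref{thm_sph}. A pair $(\mf l,\mf k)$ is \textit{indecomposable} if it is not a direct sum of two nonzero pairs. The following statement is known in substance; compare \cite[\S\,3]{BP}.

\begin{proposition}\label{prop_red}
Let $L$ be connected and semisimple, and let $K\subset L$ be a connected spherical subgroup contained in no proper parabolic subgroup. Suppose that $(\mf l,\mf k)$ is indecomposable. Then $N_L(K)=KZ(L)$ unless the pair occurs in Table~\textup{\ref{t2}}, in which case $N_L(K)/KZ(L)$ is as indicated there.
\end{proposition}

\begin{proof}
The assertion depends only on $(\mf l,\mf k)$. The group $K$ is semisimple, and we go through the classification of \cite{Kr,Br,Mi}, omitting the trivial case $K=L$.

Let $L$ be simple and $K$ symmetric. In the adjoint group, the normalizer of $K$ is the fixed point subgroup of the involution, and we need its component group. For an inner involution, this is the stabilizer of the corresponding node (of mark~$2$) of the extended Dynkin diagram in the fundamental group of the adjoint group. It is nontrivial exactly for nos.~2 and~6 and for those cases of nos.~3--5 where $p$ and $q$ are not both odd. The outer involutions have $\mf k=\mf{so}_n,\mf{sp}_n\subset\mf{sl}_n$, or $\mf k=\mf{so}_p\oplus\mf{so}_q$ with $p,q$ odd, or $\mf k=\mathsf F_4,\mf{sp}_8\subset\mathsf E_6$. Their fixed point subgroups are connected, except for no.~1 and for no.~3 with $p$ odd, where there are two components.

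Up to automorphisms, the other pairs with $L$ simple are $\SL_3\subset\mathsf G_2$, which has index~$2$ in its normalizer, and $\mathsf G_2\subset\SO_7$, $\mathsf G_2\subset\SO_8$, $\Spin_7\subset\SO_9$. The pairs with $L$ not simple are the diagonal in $F\times F$ for a simple group $F$, the subgroup $\SO_n\subset\SO_n\times\SO_{n+1}$, and four series in which $L$ and $K$ are products of symplectic groups (nos.~5--8 in \cite[Table~1]{Av10}).

In all these cases except $\SL_3\subset\mathsf G_2$, the group $N_L(K)$ induces only inner automorphisms of~$K$. Indeed, either $K$ has no outer automorphisms, or it projects isomorphically onto a direct factor of $L$, or it is a product of symplectic groups that project nontrivially to pairwise different sets of factors of~$L$. It remains to check that $Z_L(K)=Z(K)Z(L)$. For the diagonal this is clear. In the other cases the tautological module of each factor of $L$ is multiplicity free for~$K$. So $Z_L(K)$ consists of sign changes on the simple summands, and by inspection these lie in $Z(K)Z(L)$.
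\end{proof}

\begin{proposition}\label{prop_module}
Let $(\mf l,\mf k)$ occur in Table~\textup{\ref{t2}} and let $\sigma\in N_L(K)\setminus KZ(L)$. Let $E$ be a simple $\mf k$-module isomorphic to its twist by $\sigma$ and such that $K$ has an open orbit in $\mc B_L\times\PP(E)$. Then $E$ is trivial.
\end{proposition}

\begin{proof}
We have $\dim E\le1+\dim K-\dim\mc B_L$. For nos.~1, 3, 6 the right-hand side is~$1$. For no.~2 it is $2n+1$, while $\sigma$ interchanges the two factors, so that a nontrivial $E$ has dimension at least $4n^2$. For no.~7 it is $3$, while $E$ is self-dual, so that a nontrivial $E$ has dimension at least~$8$.

Consider nos.~4 and~5, putting $p=1$, $q=2n$ in the latter. For a symmetric pair, the identity component of the stabilizer in $K$ of a general point of $\mc B_L$ is a Borel subgroup of the connected centralizer in $K$ of a Cartan subspace \cite[\S\,26]{Tim}. Here this centralizer has Lie algebra $\mf{so}_{q-p}\subset\mf{so}_q$. Thus a Borel subgroup of $\Spin_{q-p}$ has an open orbit in $\PP(E)$.

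In no.~4 this implies that $E$ is multiplicity free for $\mf{so}_{q-p}$. The semisimple subalgebra $\mf{so}_p\oplus\mf{so}_p\subset\mf k$ commutes with $\mf{so}_{q-p}$, so it acts trivially on~$E$. It generates $\mf k$ as an ideal, hence $E$ is trivial.

In no.~5, $\sigma$ acts on $\mf k$ as an element of $\mathrm O_{2n}\setminus\SO_{2n}$, so the last coordinate of the highest weight of $E$ is zero. Hence $E$ extends to an $\mathrm O_{2n}$-module with a nondegenerate invariant quadratic form. Suppose $E$ is nontrivial. The reflection centralizing $\SO_{2n-1}$ is not a scalar on $E$, since its conjugates generate $\mathrm O_{2n}$. The restrictions of the form to its two eigenspaces give two $\SO_{2n-1}$-invariant quadratic forms on~$E$. Their ratio is a nonconstant invariant on $\PP(E)$, a contradiction.
\end{proof}

\section{Proof of the main results}\label{s_proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop_lift}}]
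We treat both parts at once. Let $(\widehat P,\widehat L,G_1,K_1)$ stand for $(P_\delta,M_\delta,G_\delta,L_\delta)$ in (a) and for $(P,L,L_1,K_1)$ in~(b). In both cases $H$ is regularly embedded in $\widehat P$, the group $K_1$ acts trivially on $\widehat{\mf p}_u/\mf h_u$, and $N_{G_1}(K_1)^0=K_1$. Moreover,
\begin{equation}\label{eq_K}
K=K_1\cdot(K\cap Z_{\widehat L}(G_1)).
\end{equation}
In (a) this holds because $K_1\subset K\subset L$, and in (b) because $K$ is connected and normalizes~$K_1$.

Put $F=Z_G(K_1)^0$ and $L_2=Z_{\widehat L}(G_1)^0$. The centralizer of the torus $Z(\widehat L)^0$ in $F$ is $Z(K_1)^0L_2$. It contains a maximal torus of $F$, and $Z(K_1)^0$ is central in~$F$. The element $\sigma$ normalizes $F$ and centralizes $L_2$, so it fixes pointwise a maximal torus of $F/Z(F)$. Hence it acts on $[F,F]$ as conjugation by an element $t\in L_2$. Then $t$ centralizes $[L_2,L_2]$, so $t\in Z(\widehat L)$. Thus $z=t^{-1}$ is an element of $Z(\widehat L)$ such that $\sigma z$ centralizes $[F,F]$.

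Let $z$ be any such element. By \eqref{eq_K}, $\sigma z$ normalizes~$K$. Write $\widehat{\mf p}_u=\mf v_0\oplus\mf v_1$, where $\mf v_0$ is the space of $K_1$-invariants and $\mf v_1$ is the sum of the nontrivial simple $K_1$-submodules. We have $\mf v_1\subset\mf h_u$, and $\sigma z$ preserves~$\mf v_1$. The space $\mf v_0\subset\mf f$ is a sum of weight spaces of $Z(\widehat L)^0\subset F$ with nonzero weights. So it lies in $[\mf f,\mf f]$ and is fixed pointwise by~$\sigma z$. Therefore $\sigma z$ normalizes $\mf h_u=(\mf h_u\cap\mf v_0)\oplus\mf v_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm_gen}}]
In this proof we put $V=\mf q_u/\mf h_u$. Let $M_1,\ldots,M_s$ be the simple factors of~$M$. Put $L_i=L\cap M_i$, $W_i=N_{M_i}(L_i)/L_i$, and $c_i=c(M_i/L_i)$. The projection of $N_G(H)$ to $M$ normalizes $K$, hence also $Z$ and~$L$. This gives a homomorphism
\[
\theta\colon N_G(H)\to N_M(L)/L=W_1\times\ldots\times W_s.
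\]
Since $P\cap N_M(L)=L$, its kernel is $N_P(H)$. Let $\Gamma$ be its image.

Let $J$ be the set of indices $i$ such that $L_i\subset M_i$ occurs in Table~\ref{t1}, and let $\delta_i$ be the corresponding simple root. Let $I\subset J$ consist of those $i$ for which $L_i$ is contained in $K$ and acts trivially on~$V$.

\begin{lemma}
One has $\mathrm R=\{\delta_i\mid i\in I\}$.
\end{lemma}

\begin{proof}
If $i\in I$, then $G_{\delta_i}=M_i$ and $(\mf p_{\delta_i})_u\subset\mf q_u\oplus\bigoplus_{j\ne i}\mf m_j$, so $\delta_i$ is reflective. Conversely, let $\delta\in\mathrm R$. The subgroup $Q$ contains $P$ and $\rho_\delta$, hence $P_\delta$, so $G_\delta\subset M_i$ for some~$i$. If $G_\delta\ne M_i$, then $M_i$ has a simple root $\beta$ lying outside the Dynkin diagram of $G_\delta$ and joined to it. The root space $\mf g_\beta$ lies in $(\mf p_\delta)_u$, and $T\cap G_\delta\subset L_\delta$ acts on it nontrivially. So $\mf g_\beta\subset\mf h_u\subset\mf q_u$, which is false. Thus $G_\delta=M_i$, and $i\in I$.
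\end{proof}

For $i\in I$ the element $\theta(\rho_{\delta_i})$ generates $W_i\simeq\ZZ/2\ZZ$. Consequently,
\[
\Gamma=\prod_{i\in I}W_i\times\Omega,\qquad\text{where }\ \Omega=\Gamma\cap\prod_{i\notin I}W_i.
\]
It remains to prove \eqref{eq_main}.

For $i\in J$, let $\mc B_{M_i}\to\mc F_i$ be the $\PP^1$-fibration associated with $\delta_i$ in \S\,\ref{s_further}. Put
\[
Y=\prod_{i\notin J}\mc B_{M_i}\times\prod_{i\in J}\mc F_i^\circ,\qquad X=Y\times V.
\]
For $y\in Y$, let $x^+(y)\in\mc B_M$ be the point with components $y_i$ for $i\notin J$ and $x^+(y_i)$ for $i\in J$. It is fixed by~$L_y$. For $(y,v)\in X$, let $\mf d(y,v)\subset\mf t$ be the Lie algebra of $\chi_{x^+(y)}(K_{(y,v)})$. On a dense open subset of $X$, the map $(y,v)\mapsto\mf d(y,v)$ is a morphism to a Grassmannian of~$\mf t$. Its values are Lie algebras of subtori, which form a countable set. Hence it takes a constant value $\mf d$ on a dense open subset $X^\circ\subset X$.

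For $\gamma=(\gamma_i)\in\Gamma$, let $s_\gamma$ be the product of the commuting reflections $s_{\delta_i}$ over all $i\in J$ with $\gamma_i\ne1$.

\begin{lemma}\label{lem_stable}
The subspace $\mf d$ is $s_\gamma$-stable for every $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
The Levi subgroups of $H$ are conjugate under $H_u$, so $\gamma=\theta(g)$ for some $g\in N_G(H)$ normalizing~$K$. The group $N_G(H)$ acts on $\mc B_M$ and $Y$ through its projection to $M$, and on $V$ through the adjoint representation. This extends the action of~$K$. Choose $(y,v)\in X^\circ$ with $(gy,gv)\in X^\circ$. The point $gx^+(y)$ is obtained from $x^+(gy)$ by replacing $x^+$ with $x^-$ in the components $i\in J$ with $\gamma_i\ne1$. As $gK_{(y,v)}g^{-1}=K_{(gy,gv)}$, formula \eqref{eq_chi} gives $\mf d(y,v)=s_\gamma\mf d(gy,gv)$.
\end{proof}

Consider the space of linear relations
\[
E=\Bigl\{(a_i)\in\CC^J\Bigm|\sum_{i\in J}a_i\delta_i|_{\mf d}=0\Bigr\},\qquad e=\dim E.
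\]
The roots $\delta_i$ are pairwise orthogonal. So by Lemma~\ref{lem_stable} the group $\Gamma$ acts on $E$, the element $\gamma$ changing the signs of the coordinates $a_i$ with $\gamma_i\ne1$.

\begin{lemma}\label{lem_key}
Let $i\in J$. If the coordinate $a_i$ vanishes on $E$ and $\gamma_i\ne1$ for some $\gamma\in\Gamma$, then $i\in I$.
\end{lemma}

\begin{proof}
The form $\delta_i|_{\mf d}$ is not a linear combination of the other forms $\delta_j|_{\mf d}$. So there is $\xi\in\mf d$ with $\delta_i(\xi)=1$ and $\delta_j(\xi)=0$ for $j\in J\setminus\{i\}$. Then $\delta_i^\vee=\xi-s_\gamma\xi\in\mf d$.

Let $(y,v)\in X^\circ$. Since $\chi_{x^+(y)}$ has unipotent kernel, $K_{(y,v)}$ contains a one-parameter subgroup $\nu$ with $\chi_{x^+(y)}\circ\nu=\delta_i^\vee$. It is conjugate to $\delta_i^\vee$ in $M$, so it lies in $M_i\cap L=L_i$, and it fixes~$y_i$. By Proposition~\ref{prop_nu}(a), $\nu=\nu_{y_i}$. In particular, $\nu$ does not depend on~$v$. Thus, for general $y_i$, the subgroup $\nu_{y_i}$ lies in $K$ and fixes a dense subset of~$V$. By Proposition~\ref{prop_nu}(b), the kernel of the action of $K$ on $V$ contains~$L_i$.
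\end{proof}

Suppose that $\gamma\in\Omega$ acts trivially on $E$ and let $i\in J$. If $a_i$ does not vanish on $E$, then $\gamma_i=1$. Otherwise $\gamma_i=1$ by Lemma~\ref{lem_key} and the definition of~$\Omega$. Hence $\Omega$ embeds in $\prod_{i\notin J}W_i\times\GL(E)$. Its image in $\GL(E)$ is an elementary abelian $2$-group and so has order at most~$2^e$. By Proposition~\ref{prop_weyl},
\begin{equation}\label{eq_omega}
\log_6|\Omega|\le e+\sum_{i\notin J}c_i.
\end{equation}

We now estimate $c$ from below. By \eqref{eq_compl} applied to $Q$, we have $c=c_K(\mc B_M\times V)$. An open subset of $\mc B_M\times V$ fibers over $X$ with fiber $(\PP^1)^J$. The stabilizer of a point $(y,v)\in X^\circ$ acts on the open torus of the fiber through the characters $\delta_i\circ\chi_{x^+(y)}$, so its orbits there have codimension~$e$. By \eqref{eq_fib},
\begin{equation}\label{eq_e}
c=c_K(X)+e.
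\end{equation}

For $i\notin J$, the open $(P\cap M_i)$-orbit in $\mc B_{M_i}$ is $L$-equivariantly isomorphic to $\mc B_{L_i}\times(\mf p_u\cap\mf m_i)$. For $i\in J$, the stabilizer in $P\cap M_i$ of the base point of $\mc F_i$ is generated by $B^-\cap L_i$ and the root subgroup of~$\delta_i$. Its image in $L_i$ is a Borel subgroup, so the open $(P\cap M_i)$-orbit in $\mc F_i$ maps equivariantly onto $\mc B_{L_i}$. Together with the projection $V\to V^K$, this gives a dominant $K$-equivariant rational map
\[
X\dashrightarrow\mc B_L\times\bigoplus_{i\notin J}(\mf p_u\cap\mf m_i)\times V^K.
\]
The stabilizer in $K$ of a point of $\mc B_L$ lies in a Borel subgroup of~$L$. By \eqref{eq_compl}, general orbits of that Borel subgroup in the middle factor have codimension $\sum_{i\notin J}c_i$. Further, $c_K(\mc B_L)\ge d$ by Proposition~\ref{prop_centr}. Hence \eqref{eq_fib} yields
\begin{equation}\label{eq_X}
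c_K(X)\ge d+\sum_{i\notin J}c_i+\dim V^K.
\end{equation}

Finally, the projection of $N_{P_u}(H)$ to $M$ lies in $P_u\cap N_M(L)$, which is trivial. So $N_{P_u}(H)\subset Q_u$, and the commutators of $K$ with $N_{P_u}(H)$ lie in $H\cap Q_u=H_u$. Therefore $u\le\dim V^K$. Combining this with \eqref{eq_omega}, \eqref{eq_e}, and \eqref{eq_X}, we obtain \eqref{eq_main}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm_sph}}]
We return to the notation $V=\mf p_u/\mf h_u$. The given subgroup $P$ need not be adapted to $H$, so we first compare it with one that is.

\begin{lemma}\label{lem_common}
There is a parabolic subgroup $\widetilde P$ adapted to $H$ with Levi subgroup~$L$.
\end{lemma}

\begin{proof}
Let $Q$ be as in \S\,\ref{s_res}, and put $F=Z_G(K)^0$ and $C=Z(L)^0$. Both $P$ and $Q$ have Levi subgroups containing $K$, so they are of the form $P(\lambda)$ for one-parameter subgroups $\lambda$ of~$F$. Hence $P\cap F$ and $Q\cap F$ are parabolic in $F$ and contain a common maximal torus of~$F$. By the minimality of $P$, we have $P\cap F=C\ltimes Z_{P_u}(K)$. So this torus is $hCh^{-1}$ with $h\in Z_{P_u}(K)$. By Lemma~\ref{lem_basic}, $h\in H\subset Q$. Thus $C$ is a maximal torus of $Q\cap F$, and $Q=P(\mu)$ for a one-parameter subgroup $\mu$ of~$C$.

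Take $M=Z_G(\mu)\supset L$. By Theorem~\ref{thm_gen} we have $d=0$, so $Z=Z_M(K)^0$ is a torus. It contains $C$ and lies in $F$, whence $Z=C$ and $Z_M(Z)=L$.
\end{proof}

\begin{lemma}\label{lem_transfer}
Let $H$ be regularly embedded in two parabolic subgroups $P$, $\widetilde P$ with a common Levi subgroup $L\supset K$. Then the groups $M_\delta$ attached to the reflective roots are the same for $P$ and for~$\widetilde P$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to start with a reflective root for~$\widetilde P$. Let $\widehat P\supset\widetilde P$, $\widehat L$, $G_1$, $L_1$ be the groups $P_\delta$, $M_\delta$, $G_\delta$, $L_\delta$ attached to it. Put $T_1=T\cap G_1$ and let $W_1$ be the Weyl group of~$G_1$. Let $\Xi$ be the set of roots of $\widehat P_u$ that are nontrivial on~$T_1$. It is $W_1$-stable, and $\mf g_\beta\subset\mf h_u\subset\mf p_u$ for all $\beta\in\Xi$.

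Let $\Theta$ be the set of roots of $P_u$ that are not roots of~$\widehat L$. Every root outside $\widehat L$ that is nontrivial on $T_1$ lies in $\Xi\cup(-\Xi)$. Hence $\Theta$ consists of $\Xi$ and of some roots fixed by~$W_1$. In particular, $\Theta$ is $W_1$-stable. Write $P=P(\lambda)$ with $\lambda$ central in $L$, and put $\bar\lambda=\sum_{w\in W_1}w\lambda$. Then $\bar\lambda$ vanishes on the roots of $\widehat L$ and is positive on~$\Theta$. So $P(\bar\lambda)$ contains $P$ and has Levi subgroup $\widehat L$. This means that $P(\bar\lambda)=P_\delta$ and $\widehat L=M_\delta$ for some $\delta\in\Pi\setminus\Pi_L$.

We have $G_\delta=G_1$, $L_\delta=L_1\subset K$, and $\mf h_u\subset\mf p_u\cap\widehat{\mf p}_u\subset(\mf p_\delta)_u$. The torus $T_1$ acts trivially on $(\mf p_\delta)_u/\mf h_u$, hence so does~$L_1$. Thus $\delta$ is reflective.
\end{proof}

Take $\widetilde P$ from Lemma~\ref{lem_common}. By Lemma~\ref{lem_basic}, $N_{\widetilde P}(H)=N_L(H)H_u=N_P(H)$. By Lemma~\ref{lem_transfer}, the same elements $\rho_\delta$ serve for $P$ and for~$\widetilde P$. Theorem~\ref{thm_gen} with $c=0$ now shows that $N_G(H)$ is generated by $N_L(H)H_u$ and the elements $\rho_\delta$, $\delta\in\mathrm R$, and that $N_L(H)H_u$ has index $2^{|\mathrm R|}$ in $N_G(H)$. It remains to find $N_L(H)$.

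This group normalizes $K=H\cap L$. The kernel of the homomorphism
\[
\eta\colon N_L(H)\to N_L(K)/KZ(L)
\]
is $KA$. Since $Z(K)^0\subset Z(L)$, we have $KZ(L)=[K,K]Z(L)$. By \eqref{eq_compl}, the subgroup $[K,K]$ is spherical in $[L,L]$, and it lies in no proper parabolic subgroup. Split $([\mf l,\mf l],[\mf k,\mf k])$ into indecomposable pairs. Proposition~\ref{prop_red} gives
\[
N_L(K)/KZ(L)=\prod_jN_{L_j}(K_j)/K_jZ(L_j),
\]
where $L_j$ runs over the simple factors of $L$ such that $(\mf l_j,\mf k_j)$ occurs in Table~\ref{t2}, with $K_j=(K\cap L_j)^0$.

\begin{lemma}\label{lem_factor}
If $g\in N_L(H)$ and the $j$th component of $\eta(g)$ is nontrivial, then $L_j$ is reflective.
\end{lemma}

\begin{proof}
Let $V_1$ be a simple $K$-submodule of $V$. Write $V_1=E\otimes E'$, where $E$ is a simple $\mf k_j$-module and $E'$ is a simple module over the complementary ideal of~$\mf k$. We have to show that $E$ is trivial.

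The element $g$ defines the $L$-equivariant automorphism $[l,v]\mapsto[lg^{-1},gv]$ of the affine spherical variety $L\times_KV$. By (S2), this automorphism preserves every $L$-submodule of the algebra of functions, in particular the ideal of $L\times_KV_1$. Hence $gV_1=V_1$, and $E$ is isomorphic to its twist by~$g$.

Again by (S2), $K$ has finitely many orbits in $\mc B_L\times V$. Let $S\subset V_1$ be the set of nonzero decomposable tensors. The $K$-stable subset $\mc B_L\times S$ maps equivariantly onto $\mc B_{L_j}\times\PP(E)$, where $K$ acts through the image of~$K_j$. So $K_j$ has an open orbit in $\mc B_{L_j}\times\PP(E)$, and Proposition~\ref{prop_module} applies.
\end{proof}

By Lemma~\ref{lem_factor} and Proposition~\ref{prop_lift}(b), the image of $\eta$ is the product of the groups $N_{L_j}(K_j)/K_jZ(L_j)$ over the reflective factors. Thus $N_L(H)$ is generated by $KA$ and $\mathrm F$, and $N_L(H)/KA\simeq(\ZZ/2\ZZ)^{|\mathrm F|}$. This proves the first assertion of the theorem and shows that $HA$ has index $2^{|\mathrm R|+|\mathrm F|}$ in $N_G(H)$.

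By (S1), $HA$ is normal in $N_G(H)$ and the quotient is commutative. The squares of the elements of $\mathrm F$ lie in $KA$, and $\rho_\delta^2\in L_\delta Z(L)\cap N_G(H)\subset KA$. Hence the quotient is an elementary abelian $2$-group.
\end{proof}

\begin{thebibliography}{Av26}

\bibitem[Av10]{Av10} R.~Avdeev, \textit{Extended weight semigroups of affine spherical homogeneous spaces of non-simple semisimple algebraic groups}, Izv. Math. \textbf{74} (2010); arXiv:1012.0132.

\bibitem[Av11]{Av11} R.~Avdeev, \textit{On solvable spherical subgroups of semisimple algebraic groups}, Trans. Moscow Math. Soc. (2011), 1--44; arXiv:1102.4595.

\bibitem[Av13]{Av13} R.~Avdeev, \textit{Normalizers of solvable spherical subgroups}, Math. Notes \textbf{94} (2013); arXiv:1107.5175.

\bibitem[Av24]{Av24} R.~Avdeev, \textit{Degenerations of spherical subalgebras and spherical roots}, Commun. Contemp. Math. \textbf{26} (2024), no.~6; arXiv:1905.01169.

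\bibitem[Av26]{Av26} R.~Avdeev, \textit{On computing the spherical roots for a class of spherical subgroups}, arXiv:2604.07056.

\bibitem[BP]{BP} P.~Bravi, G.~Pezzini, \textit{The spherical systems of the wonderful reductive subgroups}, J. Lie Theory \textbf{25} (2015), 105--123.

\bibitem[Br]{Br} M.~Brion, \textit{Classification des espaces homog\`enes sph\'eriques}, Compositio Math. \textbf{63} (1987), 189--208.

\bibitem[BLV]{BLV} M.~Brion, D.~Luna, Th.~Vust, \textit{Espaces homog\`enes sph\'eriques}, Invent. Math. \textbf{84} (1986), 617--632.

\bibitem[BrP]{BrP} M.~Brion, F.~Pauer, \textit{Valuations des espaces homog\`enes sph\'eriques}, Comment. Math. Helv. \textbf{62} (1987), 265--285.

\bibitem[Fr]{Fr} R.~Frucht, \textit{Herstellung von Graphen mit vorgegebener abstrakter Gruppe}, Compositio Math. \textbf{6} (1939), 239--250.

\bibitem[Hum]{Hum} J.\,E.~Humphreys, \textit{Linear algebraic groups}, Springer, 1975.

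\bibitem[Kn]{Kn} F.~Knop, \textit{Automorphisms, root systems, and compactifications of homogeneous varieties}, J. Amer. Math. Soc. \textbf{9} (1996), 153--174.

\bibitem[Ko]{Ko} B.~Kostant, \textit{Root systems for Levi factors and Borel--de Siebenthal theory}, in: Symmetry and spaces, Progr. Math. \textbf{278}, Birkh\"auser, 2010, 129--152.

\bibitem[Kr]{Kr} M.~Kr\"amer, \textit{Sph\"arische Untergruppen in kompakten zusammenh\"angenden Liegruppen}, Compositio Math. \textbf{38} (1979), 129--153.

\bibitem[Lo]{Lo} I.~Losev, \textit{Uniqueness property for spherical homogeneous spaces}, Duke Math. J. \textbf{147} (2009), 315--343.

\bibitem[Mi]{Mi} I.\,V.~Mikityuk, \textit{On the integrability of invariant Hamiltonian systems with homogeneous configuration spaces}, Math. USSR-Sb. \textbf{57} (1987), 527--546.

\bibitem[Pa]{Pa} D.\,I.~Panyushev, \textit{Complexity and nilpotent orbits}, Manuscripta Math. \textbf{83} (1994), 223--237.

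\bibitem[Tim]{Tim} D.\,A.~Timashev, \textit{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. \textbf{138}, Springer, 2011.

\end{thebibliography}

\end{document}
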